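# Exact power-law tails for intermittently unstable systems excited by correlated Gaussian processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider linear systems that are forced by white noise and lose stability intermittently through a correlated Gaussian parametric excitation. Mohamad and Sapsis approximated the probability density function (pdf) of the response by treating the instabilities as isolated events. We determine the tail of the true pdf without that assumption, and without requiring the excitation to be Markovian, weak or rapidly varying. For a damped oscillator whose random stiffness has exponentially decaying covariance, we prove that almost sure stability implies $\mathcal P(y)\sim C|y|^{-1-\alpha}$ for both position and velocity. Here $0<C<\infty$, and $\alpha$ is the positive zero of the moment Lyapunov exponent. The proof writes the dynamics as a product of independent operators on an infinite-dimensional space and shows that long products are nearly of rank one. For a complex mode with random damping we obtain the same law, with explicit formulas for $\alpha$ and $C$. The results also show that the earlier approximation for the oscillator is qualitatively too light in the far tail.

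## 1 Introduction

Ships rolling in irregular seas, structures under fluctuating loads and modes of turbulent flows are stable on average, but they pass through episodes of rapid growth. These episodes produce heavy tails. Estimates of risk depend on how the tails continue beyond the range that can be simulated, so their asymptotic form is of direct interest.

Mohamad and Sapsis [1] approximated the response pdf of two prototype systems, an oscillator with random stiffness and a complex mode with random damping. They split the response into a stable part and a part due to a single instability, and later treated Mathieu's equation similarly [2]. Their formulas agree well with simulations, but they are heuristic and omit amplification by several successive instabilities. Wilkinson et al. [3] argued on physical grounds that such cascades produce power laws.

The closest rigorous work on these models is that of Majda and Tong [4]. For damping driven by a diffusion, they show that low moments are finite and high moments infinite, and they locate the threshold for scalar Ornstein–Uhlenbeck (OU) damping. A moment threshold does not, however, determine the asymptotics of a distribution or of its density.

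Exact tail asymptotics are known for linear recursions with independent coefficients, through the work of Kesten [5], Goldie [6], and Guivarc'h and Le Page [7]. For scalar equations they have been extended to Markov coefficients [8, 9], to finite-alphabet chains of infinite order [10], and recently to generalized OU processes in a finite Markov environment [11]. Park and Piraino [12] developed a spectral theory for dependent matrices under a fiber-bunching condition, which limits matrix growth relative to the decay of dependence. None of these results covers the oscillator of [1]. Its transfer matrices are unbounded, dependent and noncommuting. Moreover, the excitation used there has covariance proportional to $e^{-t^2/2}$, so its paths are analytic and its past determines its future.

*Our aim is to find the exact tail of the stationary pdf for both prototype systems, for general correlated Gaussian excitation.* The results are Theorem 1 for the oscillator and Theorem 2 for the complex mode. We know of no earlier proof of Theorem 1, even for OU stiffness. We borrow transfer operators on homogeneous functions from [7] and the subtraction of a shifted copy from [6]. The new ingredients are the representation and the rank-one approximation of Sections 3.2 and 3.3.

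## 2 Problem setup and method

The two systems are

$$\ddot x+c\dot x+\kappa(t)x=\sigma\dot W, \tag{1}$$

$$\dot u=(-\gamma(t)+i\omega)u+\sigma\dot W, \tag{2}$$

with $\sigma>0$. In (1), $W$ is a standard Brownian motion. In (2) it is complex, with independent real and imaginary parts of variance $t/2$. The excitation, $\kappa$ or $\gamma$, is a continuous stationary Gaussian process independent of $W$. It has mean $m$, covariance $R$ and spectrum $S(z)=\int R(t)e^{-izt}dt$. Let $\Phi(t,s)$ be the propagator of $(x,\dot x)$ for the unforced equation (1).

We assume A1 and A2 for the oscillator, and A3 for the mode.

- **A1.** $R$ is absolutely continuous, $|R(t)|+|R'(t)|\le Ce^{-\delta_0|t|}$ for some $\delta_0>0$, and $S(0)>0$.
- **A2.** The unforced oscillator is almost surely stable: $\lambda=\lim_{t\to\infty}t^{-1}\mathbb E\log\|\Phi(t,0)\|<0$.
- **A3.** $m>0$, $\int_0^\infty t|R(t)|\,dt<\infty$, and $S(0)>0$.

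The OU and squared-exponential covariances both satisfy A1.

### 2.1 Conditioning on the path of the excitation

The stationary response of (1) at time zero is $\sigma\int_{-\infty}^0\Phi(0,s)e_2\,dW_s$, which is Gaussian given $\kappa$. For $a\in\mathbb R^2\setminus\{0\}$, the function $y(t)=a\cdot\Phi(0,-t)e_2$ solves

$$\ddot y+c\dot y+\kappa(-t)y=0,\qquad (y,\dot y)(0)=b:=(a_2,\,a_1-ca_2).$$

A real stationary Gaussian process is reversible. Hence, with $\mathcal N$ an independent standard normal variable,

$$a_1x+a_2\dot x\overset{d}{=}\sigma D_b\,\mathcal N,\qquad D_b^2=\int_0^\infty\bigl(e_1\cdot\Phi(t,0)b\bigr)^2dt. \tag{3}$$

In the same way,

$$\operatorname{Re}u\overset{d}{=}\frac{\sigma}{\sqrt2}D\,\mathcal N,\qquad D^2=\int_0^\infty e^{2J(t)}dt,\qquad J(t)=-\int_0^t\gamma. \tag{4}$$

### 2.2 From moments to the tail of the pdf

**Lemma 1.** *Let $D>0$ satisfy $\mathbb P[D>y]\sim(K/\alpha)y^{-\alpha}$ as $y\to\infty$. Then the pdf of $\sigma D\mathcal N$ is asymptotic to $\frac12\mathbb E|\mathcal N|^\alpha\,K\sigma^\alpha|y|^{-1-\alpha}$.*

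*Proof.* Take $\sigma=1$ and let $F(t)=(2\pi)^{-1/2}t^{-1}e^{-1/(2t^2)}$. The pdf satisfies

$$|y|\mathcal P(y)=\mathbb E F(D/|y|)=\int_0^\infty F'(t)\,\mathbb P[D>t|y|]\,dt.$$

Since $t^{-\alpha}F'(t)$ is integrable, dominated convergence gives $|y|^{1+\alpha}\mathcal P(y)\to K\int_0^\infty F(t)t^{-1-\alpha}dt=\frac12K\,\mathbb E|\mathcal N|^\alpha$. ∎

**Lemma 2.** *Let $D>0$ have finite moments of all orders in $(0,\alpha)$. Suppose that, for some $K>0$, the function $\mathbb ED^s-K/(\alpha-s)$ extends continuously to the line $\operatorname{Re}s=\alpha$. Then $\mathbb P[D>y]\sim(K/\alpha)y^{-\alpha}$.*

*Proof.* The nondecreasing function $B(t)=\mathbb E[D^{\alpha+1};1\le D\le e^t]$ has Laplace–Stieltjes transform $\mathbb E[D^{\alpha+1-z};D\ge1]$. This converges for $\operatorname{Re}z>1$ and differs from $K/(z-1)$ by a function continuous up to $\operatorname{Re}z=1$. The Wiener–Ikehara theorem [13] gives $B(t)\sim Ke^t$. Now integrate by parts in $\mathbb P[D>e^t]=\int_{(t,\infty)}e^{-(\alpha+1)t'}dB(t')$. ∎

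## 3 Amplification driven by Gaussian processes

This section and the next concern the oscillator.

### 3.1 Decomposition into independent innovations

Choose $\omega_0>0$ with $S(2\omega_0)>0$, and choose the unit of time so that $\omega_0=2\pi$. The substitution $x=e^{-ct/2}\psi$ turns the unforced equation into

$$\ddot\psi+(\omega_0^2+q)\psi=0,\qquad q=\kappa-c^2/4-\omega_0^2.$$

Put $\mathbf e=(\cos\omega_0t,\sin\omega_0t)$ and $\mathbf e^\perp=\dot{\mathbf e}/\omega_0$. Define $u(t)\in\mathbb R^2$ by $\psi=\mathbf e\cdot u$ and $\dot\psi=\dot{\mathbf e}\cdot u$. Then

$$\dot u=q(t)H(t)u,\qquad H=-\omega_0^{-1}\mathbf e^\perp\mathbf e^T.$$

The matrix $H$ is traceless and 1-periodic, and $\|H\|\le1$. For any real or complex coefficient $q$, the propagator $\Psi_q(t,s)$ therefore has determinant one and norm at most $\exp\int_s^t|q|$. Also

$$\Phi(t,0)=e^{-ct/2}\,\Theta(t)\Psi_q(t,0)\Theta(0)^{-1},$$

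with $\Theta$ continuous, invertible and 1-periodic. In particular, A2 forces $c>0$.

By Appendix I we may write $\kappa(t)=m+\int g(t-s)\cdot dw_s$. Here $w$ is a planar Brownian motion, $|\hat g|^2=S$, and $\int e^{4\delta|t|}|g|^2dt<\infty$ for some $\delta>0$. The kernel $g$ need not be causal. Put $\rho=e^{-\delta}$. Since $\int g\neq0$, there is $\mu\in\mathbb R^2$ such that

$$q=\sum_{j\in\mathbb Z}\xi_j(\cdot-j),\qquad \xi_j(t)=\int_0^1g(t-s)\cdot(dw_{j+s}+\mu\,ds).$$

The $\xi_j$ are independent, identically distributed Gaussian elements of $\mathcal E=L^1(\mathbb R,e^{\delta|t|}dt)$. By Fernique's theorem their norms have exponential moments of all orders. Their common support $\mathcal S$ is the closed linear space spanned by the functions $\int_0^1g(\cdot-s)\cdot v(s)\,ds$ with $v\in L^2$. We call a finite sequence of elements of $\mathcal S$ a *word*.

**Lemma 3.** *The matrices $\Psi_\xi(\infty,-\infty)$, $\xi\in\mathcal S$, contain a neighborhood of the identity in $SL_2(\mathbb R)$.*

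*Proof.* The derivative at $\xi=0$ is $\xi\mapsto\int\xi H$. If it is not onto the traceless matrices, some nonzero function $a+\operatorname{Re}(be^{2i\omega_0t})$ is orthogonal to $\mathcal S$. Then $a\hat g(0)+\operatorname{Re}\bigl(b\,\hat g(-2\omega_0)e^{2i\omega_0s}\bigr)=0$ for $s\in[0,1]$. Since $S(0)$ and $S(2\omega_0)$ are positive, $a=b=0$, a contradiction. The implicit function theorem completes the proof. ∎

### 3.2 Representation by independent operators

Past innovations affect the future coefficient, and future innovations affect the past one. We describe these two effects by elements $\eta$ and $\zeta$ of the complex space $\mathcal E_+=L^1([0,\infty),e^{\delta t}dt)$. The shift $\tau_n\eta=\eta(n+\cdot)$ satisfies

$$\|\eta1_{[0,n]}\|+\rho^{-n}\|\tau_n\eta\|=\|\eta\|. \tag{5}$$

Call a function on $\mathcal E_+$ *entire* if it is holomorphic on every complex line. Let $\mathcal F$ be the space of entire $\phi:\mathcal E_+\to\mathbb C^2$ with $\|\phi\|=\sup_\eta e^{-\|\eta\|}|\phi(\eta)|<\infty$. Consider scalar functions $X(\zeta,\phi)$ on $\mathcal E_+\times\mathcal F$ that are entire in $\zeta$ and linear in $\phi$, with

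$$\|X\|=\sup_{\zeta,\ \|\phi\|\le1}e^{-\|\zeta\|}|X(\zeta,\phi)|<\infty .$$

Complex conjugation is an isometry of this space. Our state space $\mathcal X$ is the real Banach space of its fixed points. Dot products below are bilinear. We use freely the consequence of Cauchy's formula that a family which is locally bounded in norm and pointwise holomorphic is holomorphic in norm.

For $q\in\mathcal E$ and $n\ge1$, put $q^-(t)=q(-t)$ and $q^+(t)=q(n+t)$ for $t\ge0$, and define

$$(A_n[q]X)(\zeta,\phi)=X\Bigl(q^-+\tau_n\zeta,\ \ \eta\mapsto\Psi_{q+\eta+\zeta(n-\cdot)}(n,0)^T\,\phi(q^++\tau_n\eta)\Bigr). \tag{6}$$

Direct substitution, using the periodicity of $H$, gives $A_k[q']A_n[q]=A_{n+k}[q+q'(\cdot-n)]$. So, with $A(\xi)=A_1[\xi]$,

$$A^{(n)}:=A(\xi_{n-1})\cdots A(\xi_0)=A_n[q],\qquad q=\sum_{j=0}^{n-1}\xi_j(\cdot-j),$$

and the factors are independent. By (5), $\|A(\xi)\|\le e^{\|\xi\|}$, also for complex $\xi$. Cauchy's estimate then shows that $\xi\mapsto A(\xi)$ is norm continuous.

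For a word of length $n$, define

$$N_n=\sup_{\eta,\zeta}e^{-\|\eta\|-\|\zeta\|}\bigl\|\Psi_{q+\eta+\zeta(n-\cdot)}(n,0)\bigr\|,\qquad Z_n=\|q^-\|+\|q^+\|,\qquad Y_n=N_ne^{Z_n}.$$

Then

$$\tfrac12\le\tfrac12N_n\le\|A^{(n)}\|\le Y_n.$$

The upper bound follows from (5), because the propagator involves only $\eta1_{[0,n]}$ and $\zeta1_{[0,n]}$. For the lower bound, apply (6) with constant $\phi$ to the real and imaginary parts of $X(\zeta,\phi)=\phi(\eta)\cdot u$.

By submultiplicativity, the limit

$$\Lambda_0(p)=\lim_n\frac1n\log\mathbb E\|A^{(n)}\|^p=\inf_n\frac1n\log\mathbb E\|A^{(n)}\|^p$$

exists for $p>0$. It is finite, nonnegative and convex, hence continuous. Since $Z_n\le\sum_j(\rho^j+\rho^{n-j})\|\xi_j\|$, every exponential moment of $Z_n$ is bounded in $n$. Hölder's inequality, with one exponent tending to 1, now gives

$$\mathbb E\bigl[Y_n^pe^{p'Z_n}\bigr]=e^{n\Lambda_0(p)+o(n)}\qquad(p>0,\ p'\ge0). \tag{7}$$

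Finally, define contractions $\iota:\mathbb R^2\to\mathcal X$ and $\pi:\mathcal X\to\mathbb R^2$ by

$$(\iota u)(\zeta,\phi)=\phi(0)\cdot\Psi_{\zeta(-\cdot)}(0,-\infty)u,\qquad v\cdot\pi X=X\bigl(0,\ \eta\mapsto\Psi_\eta(\infty,0)^Tv\bigr).$$

They satisfy $\pi\iota=I$, $A(0)\iota=\iota$, $\pi A(0)=\pi$ and $\pi A(\xi)\iota=\Psi_\xi(\infty,-\infty)$.

### 3.3 Approximation of long products

Split a word of length $l=n_1+n_2+n_3$ into three consecutive blocks. Let $q_{(i)},N_{(i)},Z_{(i)},Y_{(i)}$ be the quantities of block $i$, each in its own time coordinate. Put $Y=Y_{(1)}Y_{(2)}Y_{(3)}$, $Z^\pm=\sum_i\|q_{(i)}^\pm\|$ and $A=A^{(l)}$.

**Lemma 4.** *There are $\Gamma_1:\mathcal X\to\mathbb R^2$, $M\in SL_2(\mathbb R)$ and $\Gamma_3:\mathbb R^2\to\mathcal X$ such that $\tilde A=\Gamma_3M\Gamma_1$ satisfies*

$$\|A-\tilde A\|\le2(\rho^{n_1}+\rho^{n_3})Y,\qquad\|(A-\tilde A)\iota\|\le2\rho^{n_3}Y,\qquad\|\pi(A-\tilde A)\|\le2\rho^{n_1}Y.$$

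*Moreover $\Gamma_1\iota$ and $\pi\Gamma_3$ lie in $SL_2(\mathbb R)$, $\|\Gamma_1\|\le N_{(1)}e^{Z^-}$, and $\|\Gamma_3\|\le N_{(3)}e^{Z^+}$.*

*Proof.* Define $A_{z_1,z_3}$ by (6) with two changes. In $\Psi$ and in the argument of $\phi$, replace $\eta$ by $\eta_1=\eta1_{[0,n_1]}+z_1\eta1_{(n_1,\infty)}$. In $\Psi$ and in the first argument of $X$, replace $\zeta$ by $\zeta1_{[0,n_3]}+z_3\zeta1_{(n_3,\infty)}$. Then $A=A_{1,1}$.

The coefficient entering block $i$ from the left is $\eta_i$, where $\eta_{i+1}=q_{(i)}^++\tau_{n_i}\eta_i$, and $\phi$ is evaluated at $\eta_4$. For $|z_1|\le\rho^{-n_1}$, three applications of (5) give

$$\sum_{i=1}^3\|\eta_i1_{[0,n_i]}\|+\|\eta_4\|\le\|\eta\|+Z^+ .$$

The mirror inequality holds for $\zeta$ when $|z_3|\le\rho^{-n_3}$. Bounding the propagator of each block by means of $N_{(i)}$, we get $\|A_{z_1,z_3}\|\le Y$ on this bidisc.

Put $\tilde A=A_{0,0}$. Schwarz's lemma in each variable gives the first estimate. The other two follow because $A_{z_1,z_3}\iota$ does not depend on $z_1$, and $\pi A_{z_1,z_3}$ does not depend on $z_3$.

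In $\tilde A$, the perturbation $\eta$ acts only on the first block and $\zeta$ only on the third. Thus $\tilde A=\Gamma_3M\Gamma_1$, where $M=\Psi_q(l-n_3,n_1)$ and

$$v\cdot\Gamma_1X=X\bigl(q^-,\ \eta\mapsto\Psi_{q+\eta}(n_1,0)^Tv\bigr),\qquad(\Gamma_3u)(\zeta,\phi)=\phi(q^+)\cdot\Psi_{q+\zeta(l-\cdot)}(l,l-n_3)u.$$

Hence $\Gamma_1\iota=\Psi_q(n_1,-\infty)$ and $\pi\Gamma_3=\Psi_q(\infty,l-n_3)$. The norm bounds follow from (5) as before. ∎

Let $\mathcal G$ be the norm closure of the set of products $A^{(n)}$ over all words. It is a semigroup. For the zero word, $Y=1$ and $\tilde A=(\tilde A\iota)(\pi\tilde A)$, so Lemma 4 gives $A(0)^l\to\iota\pi$. Hence $\mathcal G$ contains $\iota\Psi_\xi(\infty,-\infty)\pi$ for all $\xi\in\mathcal S$. By Lemma 3 and the connectedness of $SL_2(\mathbb R)$,

$$\iota T\pi\in\mathcal G\qquad\text{for every }T\in SL_2(\mathbb R). \tag{8}$$

**Lemma 5.** *Suppose $\Lambda_0(p)>0$. There are $\vartheta<1$ and arbitrarily large $l$ with the following property. For $A=A^{(l)}$, there are random operators $\Pi:\mathcal X\to\mathbb R^2$, $\Pi':\mathbb R^2\to\mathcal X$ and $O$ such that*

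$$\mathbb E\|A-O\|^p+\mathbb E\|A-A\iota\Pi\|^p+\mathbb E\|A-\Pi'\pi A\|^p\le\vartheta^le^{l\Lambda_0(p)},$$

*where $O$ has rank at most one and takes countably many values. Furthermore $\limsup_n n^{-1}\log\mathbb E\|A^{(n)}\iota\|^p=\Lambda_0(p)$.*

*Proof.* Take $\beta>0$ with $\beta\Lambda_0(3p)<\delta p$. Put $k=\lceil\beta n\rceil$ and use blocks of lengths $(k,n,n)$. Call an error *negligible* if its $p$-th moment is exponentially smaller than $e^{l\Lambda_0(p)}$ as $n\to\infty$. By (7) and the independence of the blocks, $A-\tilde A$ is negligible.

Since $\det M=1$, the matrix $M$ is within distance 1 of a rank-one matrix. So $\tilde A$ is within distance $Y_{(1)}e^{Z_{(2)}}Y_{(3)}$ of an operator of rank at most one. This error has $p$-th moment $e^{(l-n)\Lambda_0(p)+o(n)}$, and is negligible because $\Lambda_0(p)>0$. As $A$ has separable range, we can make the approximant a countably valued measurable function of $A$ at the cost of an additional error of at most 1.

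Let $\Pi=(\Gamma_1\iota)^{-1}\Gamma_1$. Then $\tilde A\iota\Pi=\tilde A$, and $\|\Pi\|\le\|\Gamma_1\|^2$ because inversion preserves the norm in $SL_2(\mathbb R)$. Therefore

$$\|A-A\iota\Pi\|\le\|A-\tilde A\|+2\rho^nY\|\Gamma_1\|^2.$$

By (7), the last term has $p$-th moment at most $\exp\bigl(-\delta pn+k\Lambda_0(3p)+2n\Lambda_0(p)+o(n)\bigr)$, so it is negligible. The same argument, with blocks $(n,n,k)$ and $\Pi'=\Gamma_3(\pi\Gamma_3)^{-1}$, treats the third error.

Denote the limsup in the statement by $\Lambda_\iota(p)$. It is finite, convex and at most $\Lambda_0(p)$. The second estimate shows that $\mathbb E\bigl[\|A\iota\|^p\|\Gamma_1\|^{2p}\bigr]\ge C^{-1}e^{l\Lambda_0(p)}$ for large $n$. Hölder's inequality with conjugate exponents $t,t'$ gives

$$\Lambda_0(p)\le\Lambda_\iota(tp)/t+\beta\Lambda_0(2t'p)/t'.$$

Let $\beta\to0$ and then $t\to1$. ∎

### 3.4 Spectrum of the transfer operator

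Fix $0<\epsilon\le\frac12$, and let $p=\operatorname{Re}s\ge2\epsilon$. Let $\mathcal B_s$ be the space of $f:\mathcal X\to\mathbb C$ with $f(tX)=|t|^sf(X)$ for real $t$, normed by the least finite constant in

$$|f(X)-f(X')|\le\|f\|\max(\|X\|,\|X'\|)^{p-\epsilon}\|X-X'\|^\epsilon.$$

Restriction to the unit sphere identifies all these spaces with the even $\epsilon$-Hölder functions, and the norms are equivalent locally uniformly in $s$. The operator

$$L_sf(X)=\mathbb Ef(A(\xi_0)X)$$

satisfies $\|L_s^n\|\le\mathbb E\|A^{(n)}\|^p$ and depends holomorphically on $s$.

**Lemma 6.** *If $O$ has rank at most one, then for every bounded operator $A$,*

$$\|f\circ A-f\circ O\|\le C_s\|f\|\,(\|A\|+\|O\|)^{p-\epsilon}\|A-O\|^\epsilon.$$

*Proof.* Normalize $\|f\|=\|A\|+\|O\|=1$. Put $b=\|A-O\|$ and $F=f\circ A-f\circ O$. Take $X,X'$ in the unit ball, at distance $d$, with $t=\|OX\|\ge\|OX'\|$. We must show that $|F(X)-F(X')|\le C_s(bd)^\epsilon$.

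If $t\le b$, all four images have norm at most $2b$. The difference is then at most $2(2b)^{p-\epsilon}d^\epsilon$, which suffices because $p\ge2\epsilon$.

If $t>b$, write $OX'=\theta OX$, where $|\theta|\le1$ and $|1-\theta|\le d/t$. The vector $X'-\theta X$ lies in the kernel of $O$ and has norm at most $2d/t$. Hence

$$|F(X')-F(\theta X)|=|f(AX')-f(\theta AX)|\le(2t)^{p-\epsilon}(2bd/t)^\epsilon,$$

$$|F(\theta X)-F(X)|=\bigl||\theta|^s-1\bigr|\,|F(X)|\le C_s(d/t)^\epsilon(2t)^{p-\epsilon}b^\epsilon.$$

Both bounds suffice, since $t\le1$ and $p\ge2\epsilon$. ∎

**Proposition 7.** *Suppose $r=e^{\Lambda_0(p)}>1$.*

*(a) The operators $r^{-n}L_p^n$ converge exponentially fast in norm to a projection $f\mapsto\nu(f)h$, where $h\ge0$ and $\nu$ is a finite positive measure on the unit sphere. We have $h(X)>0$ whenever $\pi X\ne0$. We have $\nu(f)>0$ whenever $f\ge0$ does not vanish identically on $\iota\mathbb R^2$.*

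*(b) If $\operatorname{Re}s=p$ and $s\ne p$, the spectral radius of $L_s$ is less than $r$.*

*Proof.* Let $\operatorname{Re}s=p$, $f_0(X)=\|X\|^p$ and $\mathcal C=\mathcal G\iota\mathbb R^2$.

*Step 1: quasi-compactness.* With $O$ from Lemma 5, the operator $K_lf=\mathbb E[f\circ O]$ is a norm-convergent sum of operators of rank at most one, so it is compact. Lemmas 5 and 6, with Hölder's inequality, give $\|L_s^l-K_l\|=o(r^l)$. Hence the essential spectral radius of $L_s$ is less than $r$. Its spectral radius is at most $r$. For $s=p$ it equals $r$, by the last assertion of Lemma 5 applied to $L_p^nf_0(\iota e_1)+L_p^nf_0(\iota e_2)$.

*Step 2: eigenfunctions are determined on $\mathcal C$.* Suppose $L_sf=\chi f$ with $|\chi|=r$, and $f=0$ on $\mathcal C$. By Lemma 5 and Hölder's inequality,

$$r^l|f(X)|=\bigl|\mathbb E[f(AX)-f(A\iota\Pi X)]\bigr|=o(r^l).$$

So $f=0$.

*Step 3: positive eigenvectors.* For $|z|>r$ we have the pointwise bound $|(z-L_p)^{-1}f|\le\|f\|(|z|-L_p)^{-1}f_0$. The resolvent has a pole on $|z|=r$, so it has one at $r$, of some order $d$. The leading coefficient

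$$P=\lim_{z\downarrow r}(z-r)^d(z-L_p)^{-1}$$

is a nonzero positive operator with $L_pP=PL_p=rP$. Put $h=Pf_0$ and $\nu(f)=Pf(\iota e_1)$. Since $|Pf|\le\|f\|h$, the function $h$ is nonzero. By Step 2 it does not vanish identically on $\mathcal C$.

If $\pi X\ne0$, then (8) gives $\mathcal GX\supset\mathcal C\setminus\{0\}$. By continuity and the definition of the support, every $f\ge0$ that does not vanish identically on $\mathcal C$ satisfies

$$\sum_nL_p^nf(X)>0\qquad\text{whenever }\pi X\ne0. \tag{9}$$

Thus $h(X)>0$ for such $X$. In particular $\nu(f_0)=h(\iota e_1)>0$.

The functional $\nu=r^{-l}\nu L_p^l$ is the norm limit of $r^{-l}\nu K_l$. Each of these is a positive, symmetric, countably supported measure on the unit sphere. On a complete separable metric space, the finite positive measures are complete for the bounded Lipschitz metric [14, §11.5]. Hence $\nu$ is a measure.

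Suppose that $\pi X=0$ for $\nu$-almost every $X$. Applying $\nu L_p^l=r^l\nu$ to $|\pi X|^p$ shows that $\pi AX=0$ almost surely, for $\nu$-almost every $X$. Lemma 5 then gives the contradiction

$$r^l\nu(f_0)=\int\mathbb E\|(A-\Pi'\pi A)X\|^p\,\nu(dX)=o(r^l).$$

So $\nu\{\pi X\neq0\}>0$. By (9), $\nu(f)>0$ for every $f\ge0$ that does not vanish identically on $\mathcal C$. In particular $\nu(h)>0$. Therefore $P^2\ne0$, which forces $d=1$.

*Step 4: the peripheral spectrum.* Let $L_sf=\chi f$ with $|\chi|=r$ and $f\ne0$. The function $L_p|f|-r|f|$ is nonnegative and has $\nu$-integral zero, so it vanishes on the invariant set $\mathcal C$. For $X\in\mathcal C$ we therefore have

$$\mathbb E|f(A^{(n)}X)|=r^n|f(X)|=|\mathbb Ef(A^{(n)}X)|.$$

It follows that $f(A^{(n)}X)$ is a nonnegative multiple of $\chi^nf(X)$. This holds almost surely, and by continuity for every word.

Take $X=\iota e_1$. If $f(\iota e_1)=0$, then $f$ vanishes on $\mathcal G\iota e_1\supset\mathcal C\setminus\{0\}$, contrary to Step 2. So $f(\iota e_1)\ne0$, and the eigenspace is one-dimensional. The identity $A(0)\iota=\iota$ gives $\chi=r$. Now (8), with $T=\operatorname{diag}(t,1/t)$, gives $t^s>0$ for all $t>0$. Hence $s=p$.

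Together with Step 1 and $d=1$, this proves (a) and (b), after normalizing so that $\nu(h)=1$. ∎

## 4 Application to the oscillator with random stiffness

### 4.1 The moment Lyapunov exponent

Let $q_\infty=\sum_{j\ge0}\xi_j(\cdot-j)$, and define $U_t:\mathcal X\to\mathbb R^2$ by

$$v\cdot U_tX=X\bigl(q_\infty^-,\ \eta\mapsto\Psi_{q_\infty+\eta}(t,0)^Tv\bigr).$$

The variable $\sup_{t\le1}\|U_t\|$ has moments of all orders. By (6),

$$U_{n+t}=U'_tA^{(n)}, \tag{10}$$

where $U'$ is the copy of $U$ built from $\xi_n,\xi_{n+1},\dots$. This copy is independent of $A^{(n)}$.

Let $\eta_0$ be the restriction of $\sum_{j<0}\xi_j(\cdot-j)$ to $[0,\infty)$. For $b\ne0$, put $X_b(\zeta,\phi)=\phi(\eta_0)\cdot\Theta(0)^{-1}b$. This random state is independent of $(\xi_j)_{j\ge0}$ and has moments of all orders. It satisfies

$$\pi X_b\ne0,\qquad\Phi(t,0)b=e^{-ct/2}\Theta(t)U_tX_b.$$

Define $\Lambda(p)=\Lambda_0(p)-cp/2$. Suppose $\Lambda_0(p)>0$, and apply Proposition 7 to $f_t(X)=\mathbb E|\Theta(t)U_tX|^p$. Uniformly for $t\in[0,1]$,

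$$\mathbb E|\Phi(n+t,0)b|^p=e^{n\Lambda(p)-cpt/2}\bigl(\nu(f_t)\,\mathbb Eh(X_b)+o(1)\bigr). \tag{11}$$

Here $\nu(f_t)$ is continuous in $t$, and it is positive because $U_t\iota$ is invertible. If instead $\Lambda_0(p)=0$, then (10) gives $1\le\mathbb E\|\Psi_q(t,0)\|^p\le e^{o(t)}$. In both cases $\Lambda$ is the moment Lyapunov exponent [15]:

$$\Lambda(p)=\lim_{t\to\infty}t^{-1}\log\mathbb E\|\Phi(t,0)\|^p. \tag{12}$$

**Lemma 8.** *$\Lambda$ is negative for small $p>0$ and positive for large $p$. Being convex, it has exactly one positive zero $\alpha$.*

*Proof.* By A2, choose $n$ with $\mathbb E\log\|\Psi_q(n,0)\|<cn/2$. For $\theta\ge1$, define on $L^1[0,n]$

$$F_\theta(q)=\sup_{q'}\bigl(\log\|\Psi_{q'}(n,0)\|-\theta\|q-q'\|_{L^1}\bigr).$$

This function is $\theta$-Lipschitz and at most $\|q\|_{L^1}$, and it decreases to $\log\|\Psi_q(n,0)\|$ as $\theta\to\infty$. Fix $\theta$ with $\mathbb EF_\theta<cn/2$. The sum of $F_\theta$ over $j$ consecutive intervals dominates $\log\|\Psi_q(jn,0)\|$. Along Cameron–Martin directions of $w$, this sum has Lipschitz constant at most $\theta\|g\|_{L^1}\sqrt{jn}$. Gaussian concentration gives

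$$\Lambda_0(p)\le p\,\mathbb EF_\theta/n+\tfrac12\theta^2\|g\|_{L^1}^2p^2,$$

which proves the first assertion.

For the second, fix $\theta>3+c/2$. Since $\int g\ne0$, there is $\xi^*\in\mathcal S$ with $\sum_j\xi^*(\cdot-j)\equiv-\omega_0^2-\theta^2$. The event that $\|\xi_j-\xi^*\|\le(1-\rho)/2$ for all $0\le j<n$ has probability $p_*^n$, with $p_*>0$. In the definition of $N_n$, take for $\eta$ and $\zeta$ the contributions of $\xi^*$ at the positions $j<0$ and $j\ge n$. Their norms do not depend on $n$.

On this event, the equation on $[0,n]$ becomes $\ddot\psi=(\theta^2+\varsigma)\psi$, with $\int_j^{j+1}|\varsigma|\le1$ for every $j$. Start $z=\dot\psi/\psi$ at the value $\theta$. While $0\le z\le\theta-1$ we have $\dot z\ge1-|\varsigma|$, and $\int_{t_0}^t|\varsigma|\le t-t_0+2$. So $z\ge\theta-3$ throughout, and $N_n\ge C^{-1}e^{(\theta-3)n}$. Thus $\Lambda(p)\ge(\theta-3-c/2)p+\log p_*$. ∎

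### 4.2 Probability distribution of the conditional variance

Take $\epsilon=\min(1,\alpha)/3$. Define a random seminorm on $\mathcal X$ by

$$Q(X)^2=\int_0^\infty e^{-ct}\bigl(\mathbf e(t)\cdot U_tX\bigr)^2dt,$$

so that $D_b=Q(X_b)$. Let $Q_0^2$ and $Q_1^2$ be the parts of the integral over $[0,1]$ and $[1,\infty)$. Norms of these seminorms mean suprema over the unit ball.

The variable $\|Q_0\|$ has moments of all orders. By (10),

$$\|Q\|\le\sum_{n\ge0}e^{-cn/2}\|Q_0^{(n)}\|\,\|A^{(n)}\|,$$

where $Q_0^{(n)}$ is a copy of $Q_0$ independent of $A^{(n)}$. Hence $\mathbb E\|Q\|^p<\infty$ for $0<p<\alpha$.

For $\alpha-\epsilon<p=\operatorname{Re}s<\alpha$, the function $F_s(X)=\mathbb EQ(X)^s$ belongs to $\mathcal B_s$. By (10) again,

$$F_s-e^{-cs/2}L_sF_s=\Xi_s,\qquad\Xi_s(X):=\mathbb E\bigl[Q(X)^s-Q_1(X)^s\bigr]. \tag{13}$$

We claim that $\Xi_s$ is holomorphic, with values in the Hölder space, for $|\operatorname{Re}s-\alpha|<\epsilon$. We use $0\le Q-Q_1\le Q_0$, together with

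$$|y^s-y'^s|\le C\max(y,y')^{p-2\epsilon}|y-y'|^{2\epsilon}\qquad(y,y'\ge0).$$

For $X,X'$ in the unit ball, the increment of $Q^s-Q_1^s$ is then bounded both by $C\|Q\|^{p-2\epsilon}\|Q_0\|^{2\epsilon}$ and by $C\|Q\|^p\|X-X'\|^{2\epsilon}$. It is therefore bounded by their geometric mean,

$$C\|Q\|^{p-\epsilon}\|Q_0\|^\epsilon\|X-X'\|^\epsilon.$$

This is integrable, locally uniformly for $p<\alpha+\epsilon$, which proves the claim.

For $p<\alpha$, the operator $e^{-cs/2}L_s$ has spectral radius at most $e^{\Lambda(p)}<1$. So (13) gives

$$\mathbb ED_b^s=\mathbb E\Bigl[\bigl((I-e^{-cs/2}L_s)^{-1}\Xi_s\bigr)(X_b)\Bigr].$$

Since $\Lambda_0(\alpha)=c\alpha/2>0$, Proposition 7 applies at and near $p=\alpha$. By part (b), the right side continues holomorphically across the line $\operatorname{Re}s=\alpha$, except possibly at $s=\alpha$.

By part (a) and analytic perturbation of a simple isolated eigenvalue, the leading eigenvalue of $e^{-cs/2}L_s$ and its projection are holomorphic near $\alpha$. For real $s$ this eigenvalue is $e^{\Lambda(s)}$. Convexity and Lemma 8 give $\Lambda'(\alpha)>0$. With $h$ and $\nu$ taken at $p=\alpha$, it follows that $\mathbb ED_b^s-K_b/(\alpha-s)$ is holomorphic near $\alpha$, where

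$$K_b=\frac{\nu(\Xi_\alpha)\,\mathbb Eh(X_b)}{\Lambda'(\alpha)}. \tag{14}$$

This constant is finite, and it is positive for the following reasons. First, $\pi X_b\ne0$, so $h(X_b)>0$. Second, $\Xi_\alpha\ge0$, and $\Xi_\alpha(\iota e_1)>0$ because a nonzero solution $\psi$ cannot vanish on all of $[0,1]$. Lemma 2 now gives $\mathbb P[D_b>y]\sim(K_b/\alpha)y^{-\alpha}$.

### 4.3 Summary of results for position and velocity

Combining this with (3), (11) and Lemma 1 proves our main result.

**Theorem 1.** *Assume A1 and A2. The limit (12) exists for every $p>0$ and has a unique positive zero $\alpha$. For every $a\ne0$, the stationary pdf of $a_1x+a_2\dot x$ satisfies*

$$\mathcal P(y)\sim\frac{2^{\alpha/2}\,\Gamma\bigl(\frac{\alpha+1}2\bigr)}{2\sqrt\pi}\,\sigma^\alpha K_b\,|y|^{-1-\alpha},\qquad|y|\to\infty.$$

*Here $b=(a_2,a_1-ca_2)$, and $K_b\in(0,\infty)$ is given by (14) in the time unit of Section 3.1. The tails of velocity and position are related by*

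$$\mathcal P_{\dot x}(y)\sim\omega_*^{-1}\mathcal P_x(y/\omega_*),\qquad\omega_*^\alpha=\lim_{t\to\infty}\frac{\mathbb E|\Phi(t,0)(1,-c)^T|^\alpha}{\mathbb E|\Phi(t,0)(0,1)^T|^\alpha}.$$

A rescaling of this form between velocity and position was proposed in [1], with an approximate frequency. Theorem 1 shows that the form is asymptotically exact and identifies the frequency.

### 4.4 Range of validity and comparison with the earlier approximation

We check A2 for the three oscillator pdfs that are compared with simulations in [1]. There $\kappa=m+k\chi$, where $\chi$ has covariance $e^{-t^2/2}$.

Put $m_0=m-c^2/4$ and $\Omega=\Omega_0e^{\chi/5}$. In the variables $(\Omega^{1/2}\psi,\Omega^{-1/2}\dot\psi)$, the symmetric part of the system matrix has largest eigenvalue

$$\tfrac12\Bigl[(\dot\Omega/\Omega)^2+\bigl(\Omega-(m_0+k\chi)/\Omega\bigr)^2\Bigr]^{1/2}.$$

Its mean bounds $\lambda+c/2$. Jensen's inequality and minimization over $\Omega_0$ give

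$$(2\lambda+c)^2\le\tfrac1{25}+2e^{2/25}\sqrt{(m_0-2k/5)^2+k^2}-2m_0.$$

Take $m=5$ and $(k,c)=(1.8,0.38)$, $(2.2,0.53)$, $(2.6,0.69)$. The right side is then below $0.11$, $0.17$, $0.33$ respectively, while $c^2=0.1444$, $0.2809$, $0.4761$. So Theorem 1 applies in all three cases.

In [1], the pdf for an amplification of the envelope by a factor $e^L$ is an integral over growth rates $y$. The integrand contains the factor

$$\exp\Bigl(-\frac{(y^2+m)^2}{2k^2}-\frac{\pi L^2}{4\bar T^2y^2}\Bigr),$$

where $\bar T$ is the mean duration of an instability. Uniformly in $y$, this factor is at most $\exp(-L^{4/3}/C)$. The initial envelope is Rayleigh distributed, so the approximation has finite moments of every order. The true response has no finite moment of order $\alpha$ or higher. The approximation therefore underestimates sufficiently extreme events by an unbounded factor.

## 5 Application to the complex mode with random damping

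For (2) a direct argument gives explicit constants under the weaker assumption A3. It is analogous to Dębicki's analysis of the supremum of an integrated Gaussian process [16]. The insertion of a normalized weight follows Dieker and Yakir [17].

Put $I_0=\int_0^\infty R(t)\,dt$, $I_1=\int_0^\infty tR(t)\,dt$ and $\alpha=m/I_0$. Then

$$V(t):=\operatorname{Var}J(t)=2I_0|t|-2I_1+o(1),\qquad\mathbb Ee^{\alpha J(t)}\to e^{-\alpha^2I_1}\quad(t\to\infty).$$

Define

$$\hat J(s)=J(s)+ms-\tfrac12\alpha V(s),\qquad\hat D^2=\int_{-\infty}^\infty e^{2\hat J(s)}ds.$$

### 5.1 Stochastic description near the peak of an extreme event

Let $\Delta(s)=J(t+s)-J(t)$ for $s\ge-t$, and let $D_t^2=\int_{-t}^\infty e^{2\Delta(s)}ds$. Then $D=e^{J(t)}D_t$.

We use two laws. The first is obtained by tilting with $e^{\theta J(t)}$. The second is obtained by conditioning on $J(t)=y$, in which case we set $\theta=(y+mt)/V(t)$. Under either law, $\Delta(s)$ is Gaussian with variance at most $V(s)$ and mean $-ms+\theta\varrho_t(s)$, where

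$$\varrho_t(s)=\tfrac12\bigl(V(t+s)-V(t)-V(s)\bigr)=I_0(s-|s|)+O(1)$$

uniformly in $t$ and $s$. Let $\varepsilon=\min(1,\alpha)/4$ and $|\theta-\alpha|\le\varepsilon$. For $p>0$ we get

$$\mathbb Ee^{p\Delta(s)}\le C\exp\bigl(-pI_0(\alpha-2\varepsilon-p)|s|\bigr). \tag{15}$$

Under these laws $\gamma$ has bounded mean and variance. So $\int_{j-1}^{j+1}|\gamma(t+s)|\,ds$ has uniformly bounded exponential moments of all orders. Also,

$$e^{-\int_0^1|\gamma(t+s)|ds}\le D_t\le\sum_{j\ge-t}e^{\Delta(j)+\int_{j-1}^{j+1}|\gamma(t+s)|ds}.$$

By (15) and Hölder's inequality, uniformly over these laws,

$$\mathbb ED_t^p\le C_p\qquad\text{for every real }p<\alpha-2\varepsilon. \tag{16}$$

Now let $t\to\infty$ and $\theta\to\alpha$ under the conditioned law. The mean of $\Delta(s)$ tends to $-\alpha V(s)/2$, and the covariance correction $\varrho_t(s)\varrho_t(s')/V(t)$ tends to zero. Hence $\Delta$ converges in law to $\hat J$, locally uniformly. The series above controls large $|s|$ uniformly, so $D_t$ converges in law to $\hat D$.

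### 5.2 Probability distribution of the conditional variance

Since $\int_0^\infty D_t^{-2}dt=1$,

$$e^{\alpha L}\mathbb P[\log D>L]=\int_0^\infty e^{\alpha L}\,\mathbb E\bigl[D_t^{-2};\ J(t)+\log D_t>L\bigr]dt.$$

On the indicated event, $e^{\alpha L}D_t^{-2}\le e^{\alpha J(t)}D_t^{\alpha-2}$. By (16) and dominated convergence, the integrand is bounded and tends to zero for each fixed $t$ as $L\to\infty$. So we may discard $t\le T$, where $T$ is fixed with $V(t)\ge I_0t$ for $t\ge T$.

Under the tilt $e^{\alpha J(t)}$, the variable $\theta=(J(t)+mt)/V(t)$ is normal with mean $\alpha$ and variance $1/V(t)$. By (16) and Hölder's inequality, the event $|\theta-\alpha|>\varepsilon$ contributes at most $Ce^{-t/C}$ to the integrand. By dominated convergence we may discard it too.

Let $n_t$ be the normal density with mean $\alpha V(t)-mt=mt+O(1)$ and variance $V(t)$. Conditioning on $J(t)=L-w$, we are left with

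$$\int_{\mathbb R}e^{\alpha w}\int_{\substack{t>T\\|\theta-\alpha|\le\varepsilon}}\mathbb E\bigl[e^{\alpha J(t)}\bigr]\,n_t(L-w)\,\mathbb E\bigl[D_t^{-2};\log D_t>w\,\big|\,J(t)=L-w\bigr]\,dt\,dw.$$

By (16) with $p=-2$ and $p=\alpha-1$, the conditional expectation is at most $C\min(1,e^{-(\alpha+1)w})$.

We have $n_t(y)\le Ct^{-1/2}e^{-(y-mt)^2/(Ct)}$ for $t>T$. So the measure $n_t(y)\,dt$ on $(T,\infty)$ has mass bounded uniformly in $y$. The substitution $t=y/m+z\sqrt y$ shows that, as $y\to\infty$, its mass tends to $1/m$ and concentrates where $t/y\to1/m$. In that region $\theta\to\alpha$.

By Section 5.1, for almost every $w$ the inner integral therefore tends to $m^{-1}e^{-\alpha^2I_1}\mathbb E[\hat D^{-2};\log\hat D>w]$. Dominated convergence in $w$ gives

$$\lim_{L\to\infty}e^{\alpha L}\,\mathbb P[\log D>L]=\frac{e^{-\alpha^2I_1}}{\alpha m}\,\mathbb E\hat D^{\alpha-2}. \tag{17}$$

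### 5.3 Summary of results for the mode

**Theorem 2.** *Assume A3 and let $\alpha=m/I_0$. The stationary pdf of $\operatorname{Re}u$ satisfies*

$$\mathcal P(y)\sim\frac{\Gamma\bigl(\frac{\alpha+1}2\bigr)}{2\sqrt\pi}\,\frac{\sigma^\alpha e^{-\alpha^2I_1}}{m}\,\mathbb E\hat D^{\alpha-2}\ |y|^{-1-\alpha},\qquad|y|\to\infty,$$

*with $0<\mathbb E\hat D^{\alpha-2}<\infty$. Put $T_*=\int_{\mathbb R}e^{-2V(s)}ds$. Then $\mathbb E\hat D^{\alpha-2}\le T_*^{\alpha/2-1}$ if $\alpha\le2$ or $\alpha\ge4$. The reverse inequality holds if $2\le\alpha\le4$. In particular, equality holds at $\alpha=2$ and $\alpha=4$.*

*Proof.* The asymptotics follow from (4), (17) and Lemma 1, and the finiteness of the constant from (16). For the bounds, write

$$\hat D^2=T_*\int e^{2(\hat J+V)}\,\frac{e^{-2V}}{T_*}\,ds.$$

Apply Jensen's inequality to the power $\alpha/2-1$, and use $\mathbb Ee^{(\alpha-2)(\hat J(s)+V(s))}=1$. ∎

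### 5.4 Comparison of the three turbulent regimes

Let the damping be an OU process with mean $\hat\gamma$, relaxation rate $d_\gamma$ and noise amplitude $\sigma_\gamma$. Then $\alpha=2\hat\gamma d_\gamma^2/\sigma_\gamma^2$, which is the moment threshold of [4], and $\alpha^2I_1=\alpha\hat\gamma/d_\gamma$. For the three regimes studied in [1], these formulas give the following values.

| Regime | $(\hat\gamma,d_\gamma,\sigma_\gamma)$ | $\alpha$ | $e^{-\alpha^2I_1}$ |
|---|---|---|---|
| 1 | $(1.2,\,10,\,10)$ | $2.4$ | $e^{-0.288}$ |
| 2 | $(0.55,\,0.5,\,0.5)$ | $1.1$ | $e^{-1.21}$ |
| 3 | $(8.1,\,0.25,\,1)$ | $1.0125$ | $e^{-32.805}$ |

Regime 3 looks Gaussian in the simulations of [1], yet it has the heaviest tail of the three and infinite variance. Its tail is hidden by a very small prefactor, which a moment threshold cannot detect.

## 6 Conclusions and future work

We have proved that the stationary pdfs of both prototype systems have exact power-law tails with positive constants. For the oscillator, the result allows any noise strength compatible with almost sure stability, and it includes excitations with analytic paths.

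The theorems are asymptotic. They do not locate the amplitude at which the power law takes over, so approximations such as those of [1] remain useful at moderate amplitudes. For the oscillator, the exponent and the constant are characterized spectrally and are not in closed form.

Two extensions remain open. Systems with several degrees of freedom need a replacement for the bound on the second singular value of $M$ in Lemma 5. Oscillators with slowly decaying correlations need a replacement for the exponential weights in (5).

## Appendix I

We derive the moving-average representation used in Section 3.1. Fix $0<\delta_1<\delta_0$. By A1, $S$ is bounded and holomorphic on the strip $|\operatorname{Im}z|\le\delta_1$. Plancherel's theorem, applied to the exponentially weighted $R$ and $R'$, together with the Cauchy–Schwarz inequality, shows that $S$ is integrable on both boundary lines.

Since $S\ge0$ on the real axis, its real zeros have even order and its other zeros occur in conjugate pairs. Let $B$ be the Blaschke product of the open strip formed from the zeros in its upper half, and from the real zeros with half their multiplicity. Put $B^*(z)=\overline{B(\bar z)}$. The function $S/(BB^*)$ has no zeros, so it has a holomorphic square root $F$.

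On the real axis, $|BF|^2=S$. In the strip, $|BF|^2\le|S/B^*|$. The function $S/B^*$ is bounded and holomorphic, with boundary modulus $|S|$ almost everywhere. Its modulus is therefore at most the Poisson integral of $|S|$. Consequently, the integrals of $|BF|^2$ over horizontal lines are uniformly bounded.

By the Paley–Wiener theorem, $BF$ is the Fourier transform of a function $g_0$ with $e^{y|t|}g_0\in L^2$ for all $y<\delta_1$. Then $R(t)=\int g_0(t+s)\overline{g_0(s)}\,ds$. Taking real parts shows that $g=(\operatorname{Re}g_0,\operatorname{Im}g_0)$ has the required properties, for any $0<\delta<\delta_1/2$.

## References

1. M. A. Mohamad and T. P. Sapsis, Probabilistic description of extreme events in intermittently unstable systems excited by correlated stochastic processes, arXiv:1407.5487.
2. M. A. Mohamad and T. P. Sapsis, Probabilistic response and rare events in Mathieu's equation under correlated parametric excitation, arXiv:1706.00109.
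3. M. Wilkinson, R. Guichardaz, M. Pradas and A. Pumir, Power-law distributions in noisy dynamical systems, *EPL* 111 (2015), 50005.
4. A. J. Majda and X. T. Tong, Simple nonlinear models with rigorous extreme events and heavy tails, arXiv:1805.05615.
5. H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.
6. C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.
7. Y. Guivarc'h and É. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions, *Ann. Inst. Henri Poincaré Probab. Stat.* 52 (2016), 503–574.
8. B. de Saporta and J.-F. Yao, Tail of a linear diffusion with Markov switching, *Ann. Appl. Probab.* 15 (2005), 992–1018.
9. A. Roitershtein, One-dimensional linear recursions with Markov-dependent coefficients, arXiv:math/0409335.
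10. A. P. Ghosh, D. Hay, V. Hirpara, R. Rastegar, A. Roitershtein, A. Schulteis and J. Suh, Random linear recursions with dependent coefficients, arXiv:1006.2690.
11. G. Alsmeyer and A. Behme, Tail behavior of Markov-modulated generalized Ornstein–Uhlenbeck processes, arXiv:2601.09314.
12. K. Park and M. Piraino, Transfer operators and limit laws for typical cocycles, arXiv:2007.02349.
13. J. Korevaar, *Tauberian Theory*, Springer, 2004, Chapter III.
14. R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.
15. L. Arnold, A formula connecting sample and moment stability of linear stochastic systems, *SIAM J. Appl. Math.* 44 (1984), 793–802.
16. K. Dębicki, Ruin probability for Gaussian integrated processes, *Stochastic Process. Appl.* 98 (2002), 151–174.
17. A. B. Dieker and B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014), 1600–1619.
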